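# History-Independent Two-Choice Load Balancing with Constant Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balls are inserted and deleted over time, and each must be kept in one of two random bins out of $n$. Bender, Kuszmaul, Shi and Silver (SODA 2026) maintain maximum load $m/n+O(1)$ for up to $m$ balls with $O(\log\log(m/n))$ expected moves per update. We reduce the number of moves to $O(1)$, which is optimal. Our algorithm is strongly history independent and needs no bound $m$. With high probability, its maximum load on the current set $S$ is at most $\lceil |S|/n\rceil+1$. It routes all load fluctuations through a sparse set of bins and repairs the rare failures with the closure method of Frieze and Petti.

## 1. Introduction

There are $n\ge2$ bins. Each ball $x$ in a totally ordered universe has two *choices* $h_1(x),h_2(x)$, all independent and uniform in $[n]$. An *allocation* of a set $S$ puts each ball in one of its choices. An oblivious adversary inserts and deletes balls, and a reinserted ball keeps its choices. The *recourse* of an update is one plus the number of other balls that change bin.

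A *rule* computes the allocation from the current set, the hash functions and a fixed random tape. It is therefore strongly history independent. Its *expected recourse* is the supremum, over $S$ and $x\notin S$, of the expected recourse between $S$ and $S+x$. This is the model of Bender, Kuszmaul, Shi and Silver [3].

### Previous results

Here $m$ bounds the number of balls present, and load bounds hold with high probability.

Sanders, Egner and Korst [13] showed that a static allocation of maximum load $\lceil m/n\rceil+1$ exists. Without moving balls, one can achieve $m/n+O(\log\log n)$ under insertions [4], and $m/n+O(\log m)$ under insertions and deletions without reinsertions [2]. Frieze and Petti [7] analysed random-walk insertion at capacity $m/n+O(\sqrt{(m/n)\log(m/n)})$.

For constant additive overload under arbitrary updates, the bounds are as follows. The first row is as reported in [3].

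| Work | Maximum load | Expected recourse | History independent |
|---|---|---|---|
| Dietzfelbinger–Weidling [5] | $m/n+O(1)$ | $O(m/n)$ | no |
| Naor–Segev–Wieder [12], for $m/n\le\frac12-\Omega(1)$ | $O(1)$ | $O(1)$ | yes |
| Bender–Kuszmaul–Shi–Silver [3] | $m/n+O(1)$ | $O(\log\log(m/n))$ | yes |
| **This paper** | $\lceil\lvert S\rvert/n\rceil+1$ | $O(1)$ | yes |

To our knowledge, [3] is the best previous bound even among history-dependent algorithms. It leaves open whether overload and recourse can both be constant. We show that they can.

### New results

**Theorem 1.** For every $n$ there is a rule with the following properties. Here $S$ is any fixed nonempty set, $\mu=|S|/n$, and all constants are absolute.

1. The expected recourse is $O(1)$.
2. With probability $1-O(1/n)$, the maximum load is at most $\lceil\mu\rceil+1$.
3. Suppose $\mu$ is at least a constant $\mu_0$, and put $\varepsilon=5\mu^{-1/16}$. The maximum load is at most $\lceil\mu+\varepsilon\rceil$ with probability $1-n^{-\Omega(\min\{\mu^{1/16},\log n\})}$. Each fixed bin has load at least $\lfloor\mu-\varepsilon\rfloor$ with probability $1-e^{-\Omega(\mu^{1/32})}$.

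For any fixed $\gamma$, adding $O_\gamma(n)$ dummy balls gives maximum load $\mu+O_\gamma(1)$ with probability $1-O_\gamma(n^{-\gamma})$.

Let $C_0$ be a large constant. If $\mu\ge C_0\log^{32}n$ and $\mu$ is at least $\varepsilon$ away from an integer, part 3 gives perfect balance: with high probability every load is $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$. At these densities the recourse can also be made worst-case.

**Theorem 2.** For each $m\ge C_0n\log^{32}n$, there is a rule for sets of at most $m$ balls whose recourse is $O(1)$ for every update and every random outcome. Its maximum load is at most $\lceil m/n\rceil+1$ with probability $1-n^{-\Omega(\log n)}$.

The additive $1$ cannot be removed in general.

**Proposition 3.** Let $\mu$ be a positive integer and $n\ge16$. Suppose an algorithm, history independent or not, holds up to $\mu n$ balls and at each time has maximum load at most $\mu$ with probability at least $0.9$. Then some update has expected recourse $\Omega(\log n/\log(2\mu))$.

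We count moves rather than running time, and we do not optimize the constants, which are large.

### Ideas and credit

The slice-and-spread step of [3] cuts every bin down to a threshold and sends the removed balls to their unexposed second choices. It reduces fluctuations of size $D$ to about $\sqrt D$, which leads to $\log\log\mu$ rounds.

We use one such round and then send the excess only to a $1/k$ fraction of the bins, the *hubs*. A hub receives about $Dk\pm\sqrt{Dk}$ balls, so the total fluctuation is only about $n\sqrt{D/k}$. For $k\gg D$, a third pass can hand this out with at most one ball per bin. Keeping the free space in a small layer also appears in filter hashing [6] and braided cuckoo hashing [9], which use many layers and specially designed hash distributions.

When $\mu$ is small compared with $\log n$, the passes fail at some bins. We handle these with the key idea of Frieze and Petti [7]. They enclose all saturated bins in the bootstrap closure of a set of rare bins. A constant fraction of each component must then consist of rare bins, so counting trees shows that components are small. We make a closure of this kind part of the algorithm. Applied to two neighbouring sets at once, it also bounds the recourse. As in [12], each small component is solved canonically.

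### Conventions

Logarithms are natural unless indicated. Let $G(S)$ be the multigraph on $[n]$ with an edge $h_1(x)h_2(x)$ for each $x\in S$. Let $e(X)$ count the edges inside a vertex set $X$, including loops.

We use the Chernoff bound: a binomial variable of mean $\nu$ deviates by $t\le\nu$ in a given direction with probability at most $e^{-t^2/(3\nu)}$. We also use McDiarmid's inequality [10]: a function of $s$ independent variables, each affecting it by at most $b$, exceeds its mean by $t$ with probability at most $e^{-2t^2/(sb^2)}$.

## 2. Three passes

Sections 2 and 3 prove the following proposition. Throughout, $z_0$ is a sufficiently large absolute integer.

**Proposition 4.** For every integer $z\ge z_0$ there is a rule $\mathcal A_z$, defined on sets with $z^{16}\le\mu\le3z^{16}$, such that:

- the expected recourse between sets in this range is $O(1)$;
- the maximum load exceeds $\lceil\mu+4/z\rceil$ with probability at most $\min\{1/n,\ n^{-\Omega(\min\{z,\log n\})}\}$;
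- each fixed bin has load below $\lfloor\mu-4/z\rfloor$ with probability $e^{-\Omega(\sqrt z)}$.

### 2.1 The construction

Write $s=|S|$ and put
$$\eta=\lceil n/z^{10}\rceil,\qquad H=\{1,\dots,\eta\},\qquad \beta=\lfloor z^5n/\eta\rfloor\le z^{15}.$$
The bins in $H$ are the *hubs*. If $\eta\ge2$, then $\eta\le2n/z^{10}$ and $\beta\ge z^{15}/3$, and we put $w=z^8$. If $\eta=1$, put $w=0$.

**Thresholds.** Deal slots $1,2,\dots$ to the bins cyclically. Let $\rho_j(v)$ count the slots among the first $j$ that belong to $v$. Define
$$\theta_3=\rho_{s-w\eta},\qquad \theta_2=\theta_3-(\beta-w)\mathbf 1_H,\qquad \theta_1=\theta_2-(z^9-z^5).$$
Then $|\theta_3-\mu|\le2$ and $0\le\theta_i\le2\mu$. The numbers $N_i=s-\sum_v\theta_i(v)$ satisfy
$$N_2=\beta\eta,\qquad |N_1/n-z^9|\le1. \tag{1}$$

If $\eta\ge2$, let $W$ be the set of bins owning the $\lceil n/z\rceil$ slots after slot $s-w\eta$. Let $W'$ be the set owning the next $\lceil n/z\rceil$ slots. These sets are disjoint. If $\eta=1$, let $W=W'=\emptyset$. In both cases,
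$$\lfloor\mu-4/z\rfloor\le\theta_3,\qquad \theta_3+\mathbf 1_W+\mathbf 1_{W'}\le\lceil\mu+4/z\rceil. \tag{2}$$

**Lists.** The random tape gives each ball an independent uniform colour in $\{1,2,3,4\}$. Define four disjoint subsets of $S$:

- $L_1$ consists of the balls of colour 1.
- $L_2$ consists of the balls of colour 2 with $h_2\in H$.
- $L_3$ contains, for each $u\in W$, the first ball of colour 3 with $h_1\in H$ and $h_2=u$, if there is one. We call this ball the *port* of $u$.
- $L_4$ consists of the balls of colour 4 with $h_2\in W'$. These are reserved for Section 3.

Let $L_i(v)$ list the balls of $L_i$ with $h_1=v$, in the order of the universe.

**Passes.** Put every ball in its first choice. Then, for $i=1,2,3$, do the following simultaneously at all bins.

> If $v$ has load $\ell$, move the first $\min\{|L_i(v)|,\ (\ell-\theta_i(v))^+\}$ balls of $L_i(v)$ to their second choices.

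Let $Q_i$ be the set of balls moved in pass $i$. Let $I_i(v)$ count those arriving at $v$, and let $I_0(v)$ be the initial load.

### 2.2 Stability

When $S$ becomes $S+x$, each $\theta_i$ increases by one at one bin, and $W,W'$ shift by one slot. These changes involve at most three bins, which do not depend on the hash values or colours. Call these bins, together with $h_1(x)$ and $h_2(x)$, the *roots*.

**Lemma 5.** Inserting a ball, or replacing a ball by one with arbitrary choices and colour, changes each of $Q_1,Q_2,Q_3,L_3$ by $O(1)$ balls.

For an insertion, let $v$ be at distance at least 5 from all roots in $G(S+x)$. Then the two runs agree on the thresholds and lists of $v$, and on the final position of every ball incident to $v$.

*Proof.* The sets $L_1,L_2$ change by at most two balls. At most three bins change their port, so $L_3$ changes by at most six balls.

If a list changes by $b$ elements and the requested prefix length changes by $a$, then the prefix changes by at most $a+2b$ elements. So if $\ell,\ell'$ are the load vectors before pass $i$,
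$$|Q_i\triangle Q_i'|\le\|\ell-\ell'\|_1+\|\theta_i-\theta_i'\|_1+2|L_i\triangle L_i'|.$$
The pass increases $\|\ell-\ell'\|_1$ by at most $2|Q_i\triangle Q_i'|$. This distance is initially at most 2, and there are three passes. The first claim follows.

For an insertion, every ball that enters or leaves one of $L_1,\dots,L_4$ is incident to a root. Hence lists and thresholds agree at distance greater than 1 from the roots. Inductively, the loads before pass $i$ agree at distance greater than $i$, and both ends of every ball in $Q_i\triangle Q_i'$ are within distance $i+1\le4$. ∎

### 2.3 Good bins

Define the global errors
$$D_1=\big||Q_1|-N_1\big|,\qquad D_2=\big||Q_2|-N_2\big|,\qquad D_3=|W|-|L_3|.$$
A bin is *good* if it meets every requirement in the following table that applies to it. The last three rows are omitted when $\eta=1$. The requirements amount to at most ten one-sided inequalities. The last two columns are used in Lemma 7.

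| Count | Applies to | Requirement | Guard event | Nominal mean |
|---|---|---|---|---|
| $I_0(v)$ | all bins | within $z^9/2$ of $\mu$ | none | $\mu$ |
| size of $L_1(v)$ | all bins | $\ge2z^{15}$ | none | $\mu/4$ |
| $I_1(v)$ | all bins | within $z^5$ of $z^9$ | $D_1\le\eta$ | $z^9$ |
| size of $L_2(v)$ | all bins | $\ge2z^5$ | none | $\ge z^6/4$ |
| $I_2(v)$ | hubs | within $z^8$ of $\beta$ | $D_2\le\eta$ | $\beta$ |
| size of $L_3(v)$ | hubs | $\ge2z^8$ | $D_3\le\eta$ | $\ge z^9/4$ |
| size of $L_4(v)$ | all bins | $\ge1$ | none | $\ge z^{15}/4$ |

Say that $v$ is *trimmed* in pass $i$ if its load after the departures, and before the arrivals, is exactly $\theta_i(v)$.

**Lemma 6.** A bin meeting the first two rows is trimmed in pass 1. A bin meeting the first four rows is also trimmed in pass 2. If $\eta\ge2$, a good bin ends with load between $\theta_3(v)$ and $\theta_3(v)+\mathbf 1_W(v)$. If $\eta=1$ and all bins are good, the final load vector is $\theta_3$.

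*Proof.* The excess before pass 1 is
$$(I_0(v)-\theta_3(v))+(\beta-w)\mathbf 1_H(v)+z^9-z^5\in[0,2z^{15}],$$
so $v$ is trimmed. The excess before pass 2 is then $z^5+(I_1(v)-z^9)\in[0,2z^5]$, so $v$ is trimmed again.

A non-hub receives nothing in pass 2, so it now has load $\theta_3(v)$. If $\eta\ge2$, a good hub has excess $z^8+(I_2(v)-\beta)\in[0,2z^8]$ and is trimmed in pass 3. In that pass a bin can receive only its port.

If $\eta=1$, pass 3 is empty and $\sum_v\theta_3(v)=s$. Since all non-hubs have load $\theta_3$, so does the single hub. ∎

The next lemma bounds simultaneous failures, even after conditioning on a small subgraph. As in [7], we apply one Chernoff bound to a sum over all the bins concerned.

**Lemma 7.** There is an absolute $c\in(0,1)$ with the following property. Fix one of the ten inequalities and a nonempty set $J$ of bins to which it applies. Condition on any values for the choices of a fixed set $F$ of at most $300|J|$ balls. Then the probability that the guard event (if any) holds and every bin of $J$ violates the inequality is at most $e^{-cz|J|}$.

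*Proof.* Sum the relevant count over $J$. The balls of $F$ contribute $O(|J|)$. Let $Z$ be the contribution of the other balls. We claim that, after suitable further conditioning, $Z$ is binomial with mean $|J|(\lambda\pm O(1))$, where $\lambda$ is the nominal mean. This is immediate in the four rows without a guard.

For $I_1$, condition on all colours and first choices. This determines $Q_1$ and the guard. The second choices of $Q_1\setminus F$ remain independent and uniform in $[n]$. By (1), the guard gives $|Q_1|/n=z^9\pm2$.

For $I_2$, condition also on the second choices of the colour-1 balls, and on which colour-2 balls have $h_2\in H$. This determines $Q_2$ and the guard. The second choices of $Q_2\setminus F$ remain independent and uniform in $H$. The guard gives $|Q_2|/\eta=\beta\pm1$.

For $L_3$, condition instead on all colours, all second choices, and which balls have $h_1\in H$. This determines $L_3$ and the guard. The first choices of $L_3\setminus F$ remain independent and uniform in $H$. The guard gives $|L_3|\ge n/(2z)$, so $|L_3|/\eta\ge z^9/4$.

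In every case, omitting $F$ changes the mean by at most $|F|$. This proves the claim.

If all bins of $J$ have too short a list, then $Z\le\mathbb EZ/2$, which has probability $e^{-\Omega(z^6|J|)}$. For $I_0,I_1,I_2$, the Chernoff exponents are $\Omega(|J|)$ times $z^{18}/z^{16}$, $z^{10}/z^9$ and $z^{16}/z^{15}$, respectively. ∎

**Lemma 8.** If $z>\log^2n$, all bins are good with probability $1-e^{-\Omega(z)}$. If $z\le\log^2n$, all three guards hold with probability at least $1-3e^{-\sqrt n}$.

*Proof.* A bin of $W$ has no port with probability $(1-\eta/(4n^2))^s\le e^{-z^6/4}$. For $i=1,2$, the loads after the departures in pass $i$ sum to $s-|Q_i|$. Therefore
$$D_i\le\sum_v(\deg v+2\mu)\,\mathbf 1[v\text{ is not trimmed in pass }i]. \tag{3}$$

Suppose $z>\log^2n$. Apply Lemma 7 with $|J|=1$ and $F=\emptyset$. Except with probability $O(ne^{-cz})=e^{-\Omega(z)}$, every bin of $W$ has a port and every requirement whose guard holds is met. Then $D_3=0$. Lemma 6 and (3) give first $D_1=0$ and then $D_2=0$. So all bins are good.

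Now suppose $z\le\log^2n$. Then $n\ge e^{\sqrt z}$ is large and $\eta\ge2$. Since $\mathbb E(\deg v+2\mu)^2=O(\mu^2)$, Cauchy–Schwarz and (3) give
$$\mathbb ED_1=O(n\mu e^{-cz/2})\le\eta/2.$$
By Lemma 5, the choices and colour of one ball affect $D_1$ by $O(1)$. McDiarmid's inequality gives
$$\Pr[D_1>\eta]\le e^{-\Omega(\eta^2/s)}\le e^{-\Omega(n/z^{36})}\le e^{-\sqrt n}.$$
Consequently a bin fails to be trimmed in pass 2 with probability $O(e^{-cz})+e^{-\sqrt n}=O(e^{-cz})$, and the same argument applies to $D_2$. It also applies to $D_3$, whose mean is at most $ne^{-z^6/4}\le\eta/2$. ∎

If $z>\log^2n$, let $\mathcal A_z$ consist of the three passes. Lemmas 5, 6 and 8, together with (2), prove Proposition 4 in this case, with worst-case constant recourse.

## 3. Repair by closure

Now assume $z\le\log^2n$. Then $n$ is large, $\eta\ge2$ and $\mu\le3\log^{32}n$. The rule $\mathcal A_z$ consists of the three passes followed by a repair.

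### 3.1 The repair

A bin $v$ is a *seed* if its load after the passes exceeds $\theta_3(v)+\mathbf 1_W(v)$, or if $L_4(v)$ is empty. By Lemma 6, good bins are not seeds.

A *trail* is a walk with no repeated edge; its ends may coincide. A set of bins is *closed* if it contains every vertex of every trail of length at most 4 whose two ends it contains. Let $B=B(S)$ be the smallest closed set in $G(S)$ containing the seeds. It is obtained by repeatedly adding the vertices of such trails.

For each component $C$ of $G(S)[B]$, make the following changes to the allocation produced by the passes.

1. Reallocate the balls with both choices in $C$ so as to minimize the largest number of them in one bin. Break ties lexicographically.
2. For each ball lying in $C$ whose other choice $v$ is outside $C$, move it to $v$. Also move the first ball of $L_4(v)$ to its second choice.

In step 2 we have $v\notin B$, so $L_4(v)$ is nonempty.

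**Lemma 9.** No ball is reassigned twice by the repair. Afterwards, each component $C$ holds only balls with both choices in $C$. The load of a bin $u\notin B$ increases by an amount between $0$ and $\mathbf 1_{W'}(u)$.

*Proof.* A bin $v\notin B$ has at most one edge to $B$, since two would form a trail through $v$. Suppose $v$ receives that ball $a$ in step 2, and let $y$ be the first ball of $L_4(v)$. The passes left $y$ in $v$, so $y\ne a$. Hence $h_2(y)\in W'\setminus B$. The net effect of the two moves is to transfer one unit of load from $C$ to $h_2(y)$.

Suppose distinct bins $v,v'$ receive $a,a'$ and send $y,y'$ to the same bin. Then $a,y,y',a'$ is a trail of length 4 through $v$ with both ends in $B$. This contradicts $v\notin B$. All the claims follow. ∎

### 3.2 Witnesses

Fix $S$ and $S'=S+x$, both in the range of $\mathcal A_z$. Every set in the range belongs to such a pair. Let $G=G(S')$, let $A^*$ be the union of the seed sets of the two runs, and let $B^*$ be the closure of $A^*$ in $G$. Then $B(S)\cup B(S')\subseteq B^*$.

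Let $\mathcal E$ be the event that all guards hold in both runs, and put $K=\lceil\log^2n\rceil$.

The *cycle rank* of a connected graph with $k$ vertices and $f$ edges is $f-k+1$. A *witness* is a connected subgraph of $G$, with $f\ge0$ edges, that has at least $(f+1)/15$ vertices in $A^*$ or has cycle rank at least $(f+1)/15$.

Call a vertex set $X$ *supported* if $G[X]$ is connected and
$$4|X\cap A^*|+3e(X)\ge4|X|.$$

**Lemma 10.**

(a) Every component of $G[B^*]$ is supported. If one has more than $K$ vertices, there is a supported set $X$ with $K<|X|\le2K+3$.

(b) If $X$ is supported, then $G[X]$ has a connected spanning subgraph $T_X$ such that every connected subgraph obtained by adding at most seven edges to $T_X$ is a witness. If $|X|\le2K+3$, these witnesses have at most $3K$ edges.

*Proof.* (a) Grow a graph $\Gamma$, starting from $A^*$ with no edges. While its vertex set is not closed, there is a trail of length $t\in\{2,3,4\}$ with both ends in $\Gamma$ and all interior vertices outside. Add it. This adds $t$ edges and $p\le t-1\le3$ vertices, so $3t-4p\ge0$. Once the vertex set is $B^*$, add the remaining edges of $G[B^*]$ one at a time.

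Every component $X$ of $\Gamma$ satisfies $4|X\cap A^*|+3e_\Gamma(X)-4|X|\ge0$ throughout, and so is supported. Each step merges at most two components and adds at most three vertices. Thus the first component to exceed size $K$ has size at most $2K+3$. This last observation is the argument of Aizenman and Lebowitz [1].

(b) Put $k=|X|$ and $r=\lceil k/7\rceil$, and let $g$ be the cycle rank of $G[X]$. Then $4|X\cap A^*|+3g\ge k$, so $|X\cap A^*|\ge r$ or $g\ge r$. Let $T_X$ be a spanning tree, with $r$ further edges in the second case. After at most seven more edges are added, $f+1\le k+r+7\le15r$. The same estimate gives $f\le3K$ when $k\le2K+3$. ∎

**Lemma 11.** Fix a bin $v$ and $0\le f\le3K$. Let $Z_f$ count the $f$-edge witnesses containing $v$. Then
$$\mathbb E[Z_f\mathbf 1_{\mathcal E}]\le e^{-\Omega((f+1)\sqrt z)}.$$
The same bound holds for witnesses containing the edge $x$.

*Proof.* Here write $s=|S'|$ and $\mu=s/n$. A *candidate* is a connected multigraph on $k\le f+1$ bins, whose $f$ edges are distinct balls of $S'$ with prescribed choices. It is present with probability $n^{-2f}$.

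Put $g=f-k+1$. Choose the vertices, a spanning tree, the remaining edges, and finally the balls and their orientations. The expected number of present $k$-vertex candidates containing $v$ is at most
$$\binom{n-1}{k-1}k^{k-2}k^{2g}(2s)^fn^{-2f}\le e^k(2\mu)^f(k^2/n)^g. \tag{4}$$
By symmetry, a fraction $f/s$ of all candidates use $x$. So for candidates containing $x$, the bound (4) is multiplied by at most $nf/s\le f$.

If $g\ge(f+1)/15$, then $k^2\le\sqrt n$ and $\log n\ge\sqrt z$ give
$$(k^2/n)^g\le e^{-(f+1)\sqrt z/30}.$$

Any other candidate is a witness only if at least $(f+1)/15$ of its vertices are in $A^*$. Each of them violates one of ten inequalities in one of two runs. Hence some set $J$ of at least $(f+1)/300$ vertices violates the same inequality in the same run. Apply Lemma 7, taking $F$ to be the candidate's balls that belong to that run. Given that the candidate is present, the probability that it is a witness and $\mathcal E$ holds is at most
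$$20\cdot2^ke^{-cz(f+1)/300}.$$

Summing over $k$ gives $(O(\mu))^{f+1}e^{-\Omega((f+1)\sqrt z)}$. The first factor is absorbed because $\mu\le3z^{16}$ and $z\ge z_0$. ∎

Let $\mathcal G$ be the event that $\mathcal E$ holds and all components of $G[B^*]$ have at most $K$ vertices. By Lemma 10, a larger component yields a witness with $K\le f\le3K$. Lemmas 8 and 11 therefore give
$$\Pr[\mathcal G^c]\le6e^{-\sqrt n}+n\sum_{f\ge K}e^{-\Omega((f+1)\sqrt z)}\le e^{-\Omega(\log^2n)}. \tag{5}$$

### 3.3 Completing the proof of Proposition 4

**Maximum load.** A bin outside $B$ is not a seed. By Lemma 9 and (2), its final load is at most $\lceil\mu+4/z\rceil$.

The probability that some set of $k\le K$ bins spans at least $zk$ edges is at most
$$\sum_{k=1}^K n^k(sk^2/n^2)^{zk}\le\sum_{k\ge1}n^{k(1-z/2)}=n^{-\Omega(z)}.$$
Suppose no such set exists and $\mathcal G$ holds. By Hall's theorem, the internal balls of each component can be allocated with at most $z$ per bin. So every bin of $B$ ends with load at most $z\le\mu$. By (5), the total failure probability is $n^{-\Omega(\min\{z,\log n\})}$. This is at most $1/n$ when $z_0$ is large.

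**Lower bound for a fixed bin.** By Lemmas 6 and 9, a good bin $v\notin B^*$ ends with load at least $\theta_3(v)$. By Lemma 7, the probability that $\mathcal G$ holds and $v$ is not good is at most $10e^{-cz}$. If $\mathcal G$ holds and $v\in B^*$, then $v$ lies in a witness with at most $3K$ edges. By Lemma 11, this has probability $e^{-\Omega(\sqrt z)}$. Now use (2) and (5).

**Recourse.** Call a component of $G[B^*]$ *near* if it is within distance 5 of a root, and *far* otherwise.

Every trail used to form $B(S)$ or $B(S')$ lies within one component $C$ of $G[B^*]$. So in either run, the part of the closure inside $C$ is determined by that run's seeds and edges inside $C$. If $C$ is far, Lemma 5 applies to all its vertices and their neighbours. The two runs then have the same closure inside $C$ and make the same repair moves for it.

Let $Y$ count the balls incident to near components. In each run, the repairs for near components reassign at most $2Y$ balls. By Lemma 5, the recourse is at most $O(1)+4Y$.

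Suppose $\mathcal G$ holds, and let $y$ be incident to a near component $C$. Add to $T_C$ the edge $y$ and a path of length at most 5 to a root. If that root is an end of $x$, add $x$ too. By Lemma 10, the result is a witness with at most $3K$ edges. It contains $y$, and it contains either $x$ or one of the at most three deterministic roots. Hence Lemma 11 gives
$$\mathbb E[Y\mathbf 1_{\mathcal G}]\le4\sum_{f\ge1}f\,e^{-\Omega((f+1)\sqrt z)}=O(1).$$
Outside $\mathcal G$, the recourse is at most $|S'|\le n^2$, which contributes $O(1)$ by (5). This proves Proposition 4. ∎

## 4. Bounded average load

For bounded $\mu$, padding with dummy balls would already give constant overload. To obtain $\lceil\mu\rceil+1$ we use a different rule. We first prove a version, with slack, of the density condition behind [13].

**Lemma 12.** There is an absolute $\delta\in(0,1/4]$ with the following property. For each integer $d\ge2$ and any $N\le(d-1+2\delta)n$ balls, with probability $1-O_d(1/n)$ every set $X$ of bins satisfies $e(X)\le(d-\delta)|X|$.

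*Proof.* Put $t=d-\delta$ and $|X|=k=\xi n$. Then $t\ge3/2$, $N\le tn$, and $e(X)\sim\mathrm{Bin}(N,\xi^2)$.

A violation with $k=1$ requires two loops at one bin, which has probability $O_d(1/n)$. For $2\le k\le e^{-7}n$, the union bound gives
$$\binom nk\left(\frac{eN\xi^2}{tk}\right)^{tk}\le(e/\xi)^k(e\xi)^{3k/2}=(e^5k/n)^{k/2}.$$
These terms sum to $O(1/n)$.

For larger sets we use
$$1+e\xi-\xi^2\le(e/\xi)^\xi\qquad(0<\xi\le1). \tag{6}$$
To verify (6), note that $e^\xi\ge1+\xi$ and $\log(1/\xi)\ge2(1-\xi)/(1+\xi)$. Thus
$$(e/\xi)^\xi\ge e^\xi\bigl(1+\xi\log(1/\xi)\bigr)\ge e^\xi+2\xi(1-\xi).$$
The convex function $(e^\xi-1)/\xi-\xi$ has derivative zero and value $e-2$ at $\xi=1$. So $e^\xi\ge1+(e-2)\xi+\xi^2$, and (6) follows.

With $\lambda=e/\xi$, Markov's inequality and (6) give
$$\Pr[e(X)\ge tk]\le(1+(\lambda-1)\xi^2)^N\lambda^{-tk}\le\lambda^{\xi N-tk}\le\lambda^{-(1-3\delta)k}.$$
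The entropy $-\xi\log\xi-(1-\xi)\log(1-\xi)$ is strictly less than $\xi\log(e/\xi)$ on $[e^{-7},1]$. By compactness, their ratio is at most $1-4\delta$ there for a small absolute $\delta$. Then $\binom nk\le\lambda^{(1-4\delta)k}$. The remaining sets therefore contribute at most $\sum_{k>e^{-7}n}e^{-\delta k}=O(1/n)$. ∎

**Proposition 13.** For each integer $d\ge2$ there is a rule $\mathcal B_d$, on sets of at most $(d-1+\delta)n$ balls, with expected recourse $O_d(1)$. Its maximum load is at most $d$ with probability $1-O_d(1/n)$.

*Proof.* The random tape chooses $R$ uniformly from $\{0,\dots,\lfloor\delta n\rfloor\}$. Add the first $R$ of a fixed sequence of dummy balls. The tape also gives every ball $y$ an independent uniform weight $\omega_y\in[0,1]$. Use the allocation minimizing
$$\sum_{y\text{ using its second choice}}\omega_y\;+\;n\sum_v(\operatorname{load}(v)-d)^+.$$
It is almost surely unique.

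For a set $T$ of balls, let $\phi_v(T)\in[0,n]$ be the increase in optimal cost when one extra weightless ball is pinned to $v$. By symmetry, $\Phi(N)=\mathbb E\phi_v(T)$ depends only on $N=|T|$.

*Step 1: the load, and a bound on $\Phi$.* Let $N\le(d-1+2\delta)n$, and suppose the conclusion of Lemma 12 holds. In the optimal allocation, let $X_0$ be the set of bins with load at least $d$. Let $X_{j+1}$ consist of the bins of $X_j$ all of whose balls have both choices in $X_j$. Then
$$d|X_{j+1}|\le e(X_j)\le(d-\delta)|X_j|.$$
Let $r(v)$ be the least $j$ with $v\notin X_j$. It follows that $\sum_vr(v)=\sum_j|X_j|\le dn/\delta$.

If $r(v)>0$, then $v$ holds a ball whose other choice has smaller $r$. So a chain of at most $\min\{r(v),n-1\}$ moves transfers a unit of load from $v$ to a bin of load below $d$. If $v$ had load above $d$, this would lower the cost. Hence the maximum load is at most $d$.

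The same chain shows that $\phi_v(T)\le r(v)$. Including the failure event of Lemma 12,
$$\Phi(N)\le d/\delta+n\cdot O_d(1/n)=O_d(1). \tag{7}$$

*Step 2: $\phi_v(T+x)\ge\phi_v(T)$.* Let $\sigma$ be optimal for $T+x$ with the pinned ball, and let $\tau$ be optimal for $T$. Draw an arc $\tau(y)\to\sigma(y)$ for each $y\in T$ whose bins differ. Follow a maximal directed trail from $v$, possibly empty, and let $u$ be its end.

At $u$, the in-degree is at least the out-degree, and strictly larger if $u\ne v$. Counting the pinned ball, $u$ therefore has larger load in $\sigma$ than in $\tau$.

Exchange the two allocations on the balls of the trail, and transfer the pinned ball from $\sigma$ to $\tau$. The combined weight is unchanged. The only load changes are $-1$ at $u$ in $\sigma$ and $+1$ at $u$ in $\tau$. By convexity, the combined penalty does not increase. Thus
$$\mathrm{OPT}(T+x)+\mathrm{OPT}(T+\mathrm{pin})\le\mathrm{OPT}(T+x+\mathrm{pin})+\mathrm{OPT}(T),$$
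which is the claim.

*Step 3: the recourse.* We use a threshold argument, as in the isolation lemma [11]. Almost surely, a ball $y\in T$ uses its second choice exactly when
$$\omega_y<\phi_{h_1(y)}(T-y)-\phi_{h_2(y)}(T-y).$$
Inserting $x$ shifts this threshold by at most $\Delta_{h_1(y)}+\Delta_{h_2(y)}$, where
$$\Delta_v=\phi_v(T-y+x)-\phi_v(T-y)\ge0.$$
The weight and choices of $y$ are independent of one another and of all other balls. So $y$ moves with probability at most $2(\Phi(N)-\Phi(N-1))$.

For $N\ge1$, the expected number of moves is therefore at most $2dn(\Phi(N)-\Phi(N-1))$. For $N=0$ it is zero. Averaging over $N=|S|+R$, the sum telescopes to at most
$$\frac{2dn\,\Phi(|S|+\lfloor\delta n\rfloor)}{\lfloor\delta n\rfloor+1},$$
which is $O_d(1)$ by (7). ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** We switch between the rules at random sizes, a standard device for history-independent resizing [8]. The tape chooses independent uniform $U\in[0,1]$ and $V\in[0,\delta]$. For nonempty $S$, put
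$$M=2^{\lfloor\log_2\mu+U\rfloor-U},\qquad z=\lfloor M^{1/16}\rfloor.$$
Then $M\le\mu<2M$.

If $z\ge z_0$, use $\mathcal A_z$. It applies because $z^{16}\le\mu<2(z+1)^{16}\le3z^{16}$. Moreover, $4/z\le\min\{1,5\mu^{-1/16}\}$.

Otherwise $\mu<\mu_0:=2z_0^{16}$, and we use $\mathcal B_d$ with $d=\max\{2,\lceil\mu-V\rceil+1\}$. It applies because $\mu\le d-1+\delta$. Moreover, $d\le\lceil\mu\rceil+1=O(1)$.

Propositions 4 and 13 now give parts 2 and 3.

For part 1, let the size change from $s\ge1$ to $s+1$. The value of $M$ changes with probability at most $\log_2(1+1/s)$. The value of $d$ matters only when $s=O(n)$, and it changes with probability at most $1/(\delta n)$. The recourse never exceeds $s+1$, so these events contribute $O(1)$ in expectation. Otherwise both sets use the same rule, whose randomness is independent of $U,V$ and whose expected recourse is $O(1)$. ∎

**Proof of Theorem 2.** Pad $S$ to exactly $m$ balls with an initial segment of a fixed sequence of dummies. Run the three passes with $z=\lfloor(m/n)^{1/16}\rfloor$. For large $C_0$, we have $z\ge z_0$ and $z>\log^2n$. Each update replaces one ball, so Lemma 5 bounds the recourse for every outcome. Lemmas 6 and 8, with (2), give the load bound. ∎

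**Proof of Proposition 3.** Take $|S|=\mu n-1$ and two further balls $x,y$. Insert $S+x$, delete $x$, and insert $y$. With probability at least $0.8$, every bin has load exactly $\mu$ both before the deletion and after the last insertion.

On this event, draw an arc from the old bin to the new bin of each ball of $S$ that moved. By conservation of load, these arcs contain a path, possibly empty, from the bin of $y$ to the former bin of $x$.

In $G(S)$, the expected number of paths of length $j$ from a fixed bin is at most $(2\mu)^j$. The choices of $x$ and $y$ are independent of $G(S)$. So the probability that a choice of $x$ is within distance $r$ of a choice of $y$ is at most $8(2\mu)^r/n$. This is at most $1/2$ for $r=\lfloor\log(n/16)/\log(2\mu)\rfloor$. With probability at least $0.3$, the last two updates therefore move more than $r$ balls in total. ∎
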